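\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbf R}}
\newcommand{\A}{{\rm Area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{On bicycle monodromy, Menzin's conjecture and the role of convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the front wheel of a unit bicycle goes around a closed track, the direction of the frame undergoes a M\"obius transformation, called the monodromy. Levi and Tabachnikov proved Menzin's conjecture for convex tracks: if the enclosed area exceeds $\pi$, the monodromy is hyperbolic. We give a short proof, in which one integral is estimated from below and from above. It applies directly to curves with corners and also settles the case of area exactly $\pi$. In a separate section we show that the conjecture fails for non-convex simple closed tracks.
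\end{abstract}

\section{Introduction} \label{intro}

A bicycle is ridden many times around a closed track. If the track is large, the rear wheel settles onto a closed path, and if it is small, the frame precesses forever. This note deals with two questions:
\begin{enumerate}
\item Why is a convex track of area greater than $\pi$ always large in this sense?
\item Does the same hold without convexity?
\end{enumerate}

By a bicycle we mean a unit segment moving in the plane so that the velocity of its rear end is parallel to the segment. (For a segment of length $\ell$, replace the area $\pi$ by $\pi\ell^2$.) This is also how a hatchet planimeter moves. Once the track $\Gamma$ of the front end is given, the final direction of the segment is a function of the initial one. This circle map is the monodromy of $\Gamma$, and Foote \cite{Fo} discovered that it is a M\"obius transformation. Unless it is the identity, it is therefore elliptic (no fixed points), parabolic (one fixed point, with derivative 1) or hyperbolic (an attracting and a repelling fixed point).

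Experiments with a planimeter led Menzin \cite{Me} to conjecture in 1906 that a simple closed track of area greater than $\pi$ has, in modern language, hyperbolic monodromy. Foote \cite{Fo} verified this for parallelograms, and Levi and Tabachnikov \cite{LT} proved it for all convex curves. They smooth the track and deform it, starting from a very large oval, until the monodromy becomes parabolic. The closed rear track is followed through the deformation as a wave front with cusps, and one shows that it keeps its rotation number and acquires no inflections. It then has a support function, to which Wirtinger's inequality is applied. The other proofs known to us, in \cite{FLT} and, for surfaces of constant curvature, in \cite{HPZ}, follow the same plan.

The proof given here needs no smoothing, no deformation and no rear track. In Section \ref{prel} we recall the linear system behind Foote's theorem and note that it has a periodic solution whenever the monodromy is not hyperbolic. In Section \ref{Menzin} we observe that this solution draws a second convex curve, with the same tangent directions as $\Gamma$. Two applications of Green's formula to this pair of curves give the theorem. The comparison of the two curves is borrowed from Schmidt's proof of the isoperimetric inequality \cite{Sch}.

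Section \ref{nonconv}, which is not needed for this proof, answers the second question in the negative. The non-convex case is listed as open in \cite{BHT}, and we know of no earlier counterexample.

\section{Preliminaries: the linear point of view} \label{prel}

Let $\Gamma(t)$, $0\le t\le L$, be the front track, parameterized by arc length. Corners are allowed: $\Gamma$ is only assumed Lipschitz, and differential equations hold almost everywhere. We write $u\times w$ for the determinant of two plane vectors.

Let $r(t)$ be the unit vector from the rear wheel to the front one. The rear velocity $\Gamma'-r'$ is parallel to $r$, while $r'$ is orthogonal to $r$. Hence
\begin{equation} \label{bike}
r'=\Gamma'-(r\cdot\Gamma')\,r.
\end{equation}
As in \cite[Section 3]{LT}, we pass to a linear system for $X(t)\in\R^2$ and $h(t)\in\R$:
\begin{equation} \label{lin}
X'=h\,\Gamma',\qquad h'=X\cdot\Gamma'.
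\end{equation}
The quantity $Q=h^2-|X|^2$ is constant along solutions, so the cone
$$
{\cal C}=\{(X,h):\ h\ge |X|,\ h>0\}
$$
is invariant. On its boundary, where $Q=0$, the vector $r=X/h$ has unit length and satisfies (\ref{bike}). Thus the matrix $M$ that takes the initial value of a solution to its final value lies in $SO^+(2,1)$, the identity component of the group preserving $Q$, and the monodromy is the action of $M$ on the boundary rays of ${\cal C}$. This is Foote's theorem.

\begin{lemma} \label{per}
If the monodromy of a closed track is not hyperbolic, then (\ref{lin}) has an $L$-periodic solution lying in ${\cal C}$.
\end{lemma}

\paragraph{Proof.} The rays of ${\cal C}$ form a closed disc, so by Brouwer's theorem $Mv=\mu v$ for some $v\in{\cal C}$ and $\mu>0$. We need to show that $\mu=1$.

Otherwise $Q(v)=\mu^2Q(v)$ forces $Q(v)=0$, and the solution starting at $v$ gives a periodic bicycle motion $r=X/h$. By (\ref{bike}), the polar angle $\theta$ of $r$ obeys $\theta'=r\times\Gamma'$. The $\theta$-derivative of the right hand side is $-r\cdot\Gamma'=-h'/h$. So the monodromy has a fixed point with derivative $h(0)/h(L)=1/\mu\ne1$, and it is hyperbolic.
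\proofend

\section{Proof of Menzin's conjecture for convex tracks} \label{Menzin}

\begin{theorem} \label{main}
Every closed convex curve $\Gamma$ enclosing area greater than $\pi$ has hyperbolic monodromy. The same is true when the area equals $\pi$, unless $\Gamma$ is a unit circle.
\end{theorem}

\paragraph{Proof.} Reversing $\Gamma$ inverts the monodromy, so let $\Gamma$ run counterclockwise around a convex region $\Omega$. Suppose that the monodromy is not hyperbolic, and take a periodic solution $(X,h)$ from Lemma \ref{per}. Then
$$
h=\sqrt{c+|X|^2}>0\quad\mbox{with a constant } c\ge0.
$$

Since $X'=h\Gamma'$, the closed curve $X(t)$ has the same tangent direction as $\Gamma(t)$ at every moment. This direction turns monotonically and makes one full turn, so $X$ is also a convex curve, running counterclockwise around a region $K$. We are free to multiply $(X,h)$ by a positive constant and to translate $\Gamma$. Doing so, we arrange that $K$ and $\Omega$ have the same projection $[a,b]$ on the horizontal axis. We claim that
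\begin{equation} \label{two}
\A(\Omega)+\A(K)\ \le\ \int_0^L X\times\Gamma'\,dt\ \le\ \pi+\A(K).
\end{equation}
This gives $\A(\Omega)\le\pi$, which is the first assertion.

\medskip
{\it The left inequality.} Write $\Gamma=(x,y)$, and let $K$ lie between the graphs of functions $f_-\le f_+$ on $[a,b]$. Set $P(t)=(x(t),f_-(x(t)))$ when $x'(t)\ge0$, and $P(t)=(x(t),f_+(x(t)))$ when $x'(t)<0$. The point $P(t)$ belongs to $K$, and $K$ lies to the left of its tangent line at $X(t)$, whose direction is $\Gamma'(t)$. Hence $X\times\Gamma'\ge P\times\Gamma'$. As $x(t)$ crosses $[a,b]$ once in each direction,
$$
\int_0^L P\times\Gamma'\,dt=\oint_\Gamma x\,dy+\int_a^b (f_+-f_-)\,dx=\A(\Omega)+\A(K).
$$

{\it The right inequality.} Since $\Gamma'=X'/h$, the integral in (\ref{two}) is the flux out of $K$ of the vector field
$$
V(p)=\frac{p}{\sqrt{c+|p|^2}},\qquad\mbox{for which}\quad
\dv V=\frac{1}{(c+|p|^2)^{1/2}}+\frac{c}{(c+|p|^2)^{3/2}}.
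$$
The divergence strictly decreases to zero as $|p|$ grows. So it exceeds 1 exactly on a disc $D$ about the origin, of some radius $R\ge0$. By Green's formula, and because $|V|\le1$,
\begin{align*}
\int_0^L X\times\Gamma'\,dt-\A(K)&=\iint_K(\dv V-1)\le\iint_D(\dv V-1)\\
&\le 2\pi R-\pi R^2\le\pi .
\end{align*}
(For $c=0$ the field is undefined at the origin. This does no harm, since the origin is not on the curve $X$ and $V$ is bounded.) This proves (\ref{two}).

\medskip
Finally, if $\A(\Omega)=\pi$, all the inequalities in the last display are equalities. Then $R=1$, $c=0$, and $K$ is the unit disc about the origin. Hence $h=1$ and $\Gamma'=X'$, so $\Gamma$ is a unit circle.
\proofend

\begin{remark}
{\rm Both estimates use classical ideas. The integral in (\ref{two}) is twice the mixed area of $\Omega$ and $K$, and the left inequality is a well known form of Minkowski's inequality for figures of equal width in one direction; see \cite{BF} for this subject. The argument above is that of Schmidt \cite{Sch}, with $K$ in place of his circle. Replacing $K$ by $D$ is the ``bathtub principle'' \cite{LL}. Some ingredient of isoperimetric type is to be expected, since Foote \cite{Fo} observed that Menzin's conjecture implies the isoperimetric inequality.}
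\end{remark}

\section{Non-convex tracks} \label{nonconv}

\begin{theorem} \label{counter}
There is a smooth simple closed curve that encloses area greater than $\pi$ and has elliptic monodromy.
\end{theorem}

The curve will bound a slightly enlarged unit disc with a small hole, joined to the outside by a narrow channel. The next lemma provides the course of the channel.

\begin{lemma} \label{slit}
There is a simple piecewise smooth arc $\sigma$, starting at $(1,0)$ and otherwise lying in the open unit disc, along which the solution of (\ref{lin}) with initial value $X=(1,0)$, $h=1$ has final value $h_*>7/5$.
\end{lemma}

\paragraph{Proof.} First ride along the diameter from $(1,0)$ to $(-1,0)$, and return along the upper half of the unit circle. On the diameter $X=(h,0)$ and $h=e^{-t}$, so we reach $(-1,0)$ with $h=e^{-2}$. Restart the clock there. On the unit circle, (\ref{lin}) gives
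$$
(h-X\cdot\Gamma)'=0,\qquad h''=h-X\cdot\Gamma,
$$
and initially $h-X\cdot\Gamma=2e^{-2}$ and $h'=0$. Hence $h=e^{-2}(1+t^2)$, and the final value is $e^{-2}(1+\pi^2)=1.47\dots$

Now let $\sigma$ go straight from $(1,0)$ to $(-s,0)$, and then clockwise through the angle $s\pi$ along the circle of radius $s$ about the origin. By continuity, any $s<1$ close enough to 1 will do.
\proofend

\paragraph{Proof of Theorem \ref{counter}.} Hyperbolic elements of $SO^+(2,1)$ have trace greater than 3, and parabolic ones and the identity have trace 3. So we look for a track with $\tr M<3$.

For $v=(X_1,X_2,h)$, set
$$
N(v)=\begin{pmatrix}0&h&-X_2\\-h&0&X_1\\-X_2&X_1&0\end{pmatrix},\qquad N_0=N(0,0,1).
$$
This is the matrix of the Lorentzian cross product with $v$, so $GN(v)G^{-1}=N(Gv)$ for $G\in SO^+(2,1)$. Its eigenvalues are $0$ and $\pm\sqrt{-Q(v)}$, and
\begin{equation} \label{traces}
\tr N_0=0,\qquad \tr\big(N_0N(v)\big)=-2h,\qquad \tr\big(N_0N(v)^2\big)=0.
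\end{equation}

Consider the circle $\rho(\cos\varphi,\sin\varphi)$, $0\le\varphi\le2\pi$. In the frame rotating with $\varphi$, system (\ref{lin}) has the constant matrix $N(\rho,0,1)$, so the monodromy matrix is $M_\rho=\exp\big(2\pi N(\rho,0,1)\big)$. For $\rho$ slightly greater than 1,
\begin{equation} \label{big}
\tr M_\rho=1+2\cosh\big(2\pi\sqrt{\rho^2-1}\big)=3+4\pi^2(\rho^2-1)+O\big((\rho^2-1)^2\big).
\end{equation}
For a small radius $\eps$, the eigenvalues show that $\exp\big(2\pi N(\eps,0,1)/\sqrt{1-\eps^2}\big)$ is the identity matrix $E$. Therefore
\begin{equation} \label{small}
M_\eps^{-1}=\exp\left(2\pi\Big(\frac{1}{\sqrt{1-\eps^2}}-1\Big)N(\eps,0,1)\right)=E+\pi\eps^2N_0+O(\eps^3).
\end{equation}
A change of the starting point on the small circle conjugates this matrix by a rotation about the $h$-axis, and leaves the expansion unchanged.

Now put $\rho^2=1+6\eps^2/5$. Draw the circle of radius $\eps$ through the end point of $\sigma$ whose center lies straight ahead, on the tangent ray. For small $\eps$ it lies in the unit disc and has no other points on $\sigma$. Let the front wheel start at $(\rho,0)$ and go counterclockwise around the circle of radius $\rho$, then straight to $(1,0)$ and along $\sigma$, then clockwise around the small circle, and back along the same route to $(\rho,0)$. This path encloses the area
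$$
\pi(\rho^2-\eps^2)=\pi+\pi\eps^2/5>\pi.
$$
Its matrix is $M=G_\eps^{-1}S\,G_\eps M_\rho$, where $S$ has the expansion (\ref{small}), and $G_\eps$ tends to the matrix $G$ of the arc $\sigma$ as $\eps\to0$. Hence
$$
\tr M=\tr\big(S\,G_\eps M_\rho G_\eps^{-1}\big)=\tr M_\rho+\pi\eps^2\tr\big(N_0\,GM_1G^{-1}\big)+o(\eps^2).
$$
The vector $v=G(1,0,1)$ has $Q(v)=0$, and its last coordinate is $h_*$. Thus $N(v)^3=0$ and $GM_1G^{-1}=E+2\pi N(v)+2\pi^2N(v)^2$. By (\ref{traces}), (\ref{big}) and Lemma \ref{slit},
$$
\tr M=3+4\pi^2\eps^2\left(\frac65-h_*\right)+o(\eps^2)<3
$$
for small $\eps$.

Fix such an $\eps$, widen the doubly traversed arc into a narrow channel, and round off the corners. This produces smooth simple closed curves whose velocities, in suitable parameterizations, converge in $L^1$ to the velocity of our path. The enclosed areas converge, and by Gronwall's inequality so do the matrices of (\ref{lin}). So both strict inequalities, for the area and for the trace, hold for a sufficiently close approximation.
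\proofend

The example gains very little area, and this leaves a question open: what is the least constant, if any, that can replace $\pi$ in Menzin's conjecture for arbitrary simple closed tracks?

\end{document}
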